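\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\Z{\mathbb{Z}}
\def\y{\bar x}
\def\ip#1#2{\langle #1,#2\rangle}
\newenvironment{sq}
 {\left[\begin{array}{@{\,}c@{\;\,}c|c@{\;\,}c@{\;\,}c@{\;\,}c@{\,}}}
 {\end{array}\right]}
\newenvironment{coef}
 {\left[\begin{array}{@{\,}*{7}{c@{\,}}c@{\,}}}
 {\end{array}\right]}

\title{Short proofs for mutually orthogonal\\ binary frequency squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Britz, Cavenagh, Mammoliti and Wanless proved that, for $2<n\equiv2\pmod4$,
there are $17$ mutually orthogonal binary frequency squares (MOFS) of order
$n$, but there is no complete set of $(n-1)^2$ of them. We give a shorter proof
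that needs no computer. Non-existence comes from one rank calculation modulo
$2$, which gives the stronger bound $(n-2)^2+1$. This bound is attained when
$n=6$. Existence comes from an example of order $6$ that can be checked by hand,
and a single embedding step. We also give a short proof, with a larger exponent,
of their lower bound on the number of complete sets whose order is that of a
Hadamard matrix.
\end{abstract}

\noindent{\bf MSC 2020 Codes: 05B15, 05B20}

\noindent Keywords: Frequency square; MOFS; rank; Hadamard matrix; embedding.

\section{Introduction}

Throughout, a \emph{frequency square} of order $n$ is an $n\times n$ matrix
with $n/2$ zeroes and $n/2$ ones in every \emph{line}, that is, in every row and
every column. Two frequency squares are \emph{orthogonal} if superimposing them
produces each ordered pair of symbols $n^2/4$ times. A $k$-MOFS$(n)$ is a set of
$k$ pairwise orthogonal frequency squares of order $n$. Two such sets are
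\emph{isomorphic} if they are related by permuting the rows, permuting the
columns or transposing (in all squares at once), and by complementing individual
squares.

Hedayat, Raghavarao and Seiden~\cite{HRS} proved that $k\le(n-1)^2$. A set
meeting this bound is \emph{complete}, and Federer~\cite{Fe} built a complete
set from any Hadamard matrix. For the orders $n\equiv2\pmod4$, the central result
of Britz, Cavenagh, Mammoliti and Wanless~\cite{BCMW} is the following.

\begin{theorem}\label{t:main}
If $2<n\equiv2\pmod4$, then a $17$-{\rm MOFS}$(n)$ exists, but a complete
{\rm MOFS}$(n)$ does not.
\end{theorem}

To prove non-existence, they use a variance calculation of Jungnickel, Mavron
and McDonough~\cite{JMM} to extract a resolvable design from a complete set, and
then show that the design cannot exist. Jedwab and Popatia~\cite{JP} later gave
another derivation of the structure of complete sets, and streamlined the parity
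arguments that~\cite{BCMW} uses to certify maximality. To prove existence,
\cite{BCMW} takes computer-generated examples of orders $6$ and $10$, reaches the
orders $14$ to $34$ with six orthogonal arrays, and then recurses. Rahim and
Cavenagh~\cite{RC} have since constructed a $(p-1)$-MOFS$(2p)$ for each odd
prime $p$. The fact that no $18$-MOFS$(6)$ exists was obtained in~\cite{BCMW} by
exhaustive search; see also~\cite{BW}.

In \S\ref{s:rank} we prove the non-existence half of Theorem~\ref{t:main} in
one paragraph, by way of a stronger bound that also rules out an $18$-MOFS$(6)$.
We have not found this bound in the literature. The existence half is proved in
\S\ref{s:six} and \S\ref{s:embed}. In \S\ref{s:many} we give a short proof of the
other headline result of~\cite{BCMW} on complete sets, that a Hadamard matrix of
order $n$ yields $2^{n^2/4-O(n\log n)}$ or more isomorphism classes of them. We
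do not revisit the results of~\cite{BCMW} on small maximal sets. The only outside
fact that we use is that Hadamard matrices of orders $16$ and $24$ exist.

\section{A rank bound}\label{s:rank}

The method of this section is binary linear algebra of the kind used by
Berlekamp~\cite{Be} for set systems, and by Stinson~\cite{St} and
Dougherty~\cite{Do} for Latin squares of order $6$. The matrices $[a_i+b_j]$
below are those that describe the \emph{relations} of~\cite{BCMW}. We write $I$
for the identity matrix and $J$ for the all-ones matrix.

\begin{theorem}\label{t:bound}
If $n\equiv2\pmod4$ and a $k$-{\rm MOFS}$(n)$ exists, then $k\le(n-2)^2+1$.
\end{theorem}

\begin{proof}
Work in the space of $n\times n$ matrices over $\Z_2$, with the usual dot product
$X\cdot Y=\sum_{i,j}X_{ij}Y_{ij}$. Let
\[
U=\Big\{[a_i+b_j]\;:\;a,b\in\Z_2^n,\ \sum_i a_i=\sum_j b_j\Big\}.
\]
There are $2^{2n-1}$ allowed pairs $(a,b)$, and exactly two of them give the zero
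matrix, so $\dim U=2n-2$. If all $2n$ line sums of a matrix $X$ equal $s$, then
$X\cdot[a_i+b_j]=s\sum a_i+s\sum b_j$, so $X\in U^\perp$. This applies to every
frequency square and, as $n$ is even, to every member of $U$. Hence the dot
product is well defined on $U^\perp/U$, a space of dimension
\[
n^2-2(2n-2)=(n-2)^2.
\]
Each of our $k$ squares has $n^2/2$ ones, which is even, and any two of them
share $n^2/4$ ones, which is odd. So they give $k$ vectors in $U^\perp/U$ with
Gram matrix $J-I$. This matrix has rank at least $k-1$, because $J$ has rank $1$.
Therefore $k-1\le(n-2)^2$.
\end{proof}

Since $(n-2)^2+1<(n-1)^2$ for $n>2$, this proves the non-existence half of
Theorem~\ref{t:main}.

\section{Seventeen squares of order six}\label{s:six}

From now on we use the real numbers $\pm1$ as symbols, and write
$\ip XY=\sum_{i,j}X_{ij}Y_{ij}$. A frequency square is then a $\pm1$ matrix
whose line sums are zero, and two frequency squares $X,Y$ are orthogonal exactly
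when $\ip XY=0$.

The example below is isomorphic to one found by computer in~\cite[\S5]{BCMW},
namely the one displayed there with first entry $105968$. What we add is a
description that makes it easy to verify.

\begin{lemma}\label{l:six}
There is a $17$-{\rm MOFS}$(6)$.
\end{lemma}

\begin{proof}
Write $\y$ for $-x$. Take the following matrix $Z$, together with
$T_1,\dots,T_8$ evaluated at $x=1$ and at $x=-1$.
{\small
\begin{align*}
T_1&=\begin{sq}
+&-&x&\y&\y&x\\
+&+&\y&x&-&-\\ \hline
-&\y&+&-&x&+\\
-&x&-&+&+&\y\\
\y&\y&x&x&-&+\\
x&x&\y&\y&+&-
\end{sq}&
T_2&=\begin{sq}
+&-&x&\y&x&\y\\
+&+&x&\y&-&-\\ \hline
-&\y&-&+&+&x\\
-&x&+&-&\y&+\\
\y&x&\y&x&+&-\\
x&\y&\y&x&-&+
\end{sq}&
T_3&=\begin{sq}
+&+&-&-&x&\y\\
-&+&\y&x&x&\y\\ \hline
\y&x&+&-&\y&x\\
x&\y&-&+&\y&x\\
\y&-&x&+&+&-\\
x&-&+&\y&-&+
\end{sq}\\[1ex]
T_4&=\begin{sq}
+&+&-&-&x&\y\\
-&+&\y&x&\y&x\\ \hline
\y&\y&-&+&x&x\\
x&x&+&-&\y&\y\\
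x&-&+&\y&-&+\\
\y&-&x&+&+&-
\end{sq}&
T_5&=\begin{sq}
+&+&x&\y&-&-\\
+&-&x&\y&\y&x\\ \hline
\y&x&\y&x&+&-\\
x&\y&\y&x&-&+\\
-&\y&-&+&x&+\\
-&x&+&-&+&\y
\end{sq}&
T_6&=\begin{sq}
+&+&x&\y&-&-\\
+&-&\y&x&\y&x\\ \hline
x&x&\y&\y&-&+\\
\y&\y&x&x&+&-\\
-&x&+&-&+&\y\\
-&\y&-&+&x&+
\end{sq}\\[1ex]
T_7&=\begin{sq}
-&+&x&\y&\y&x\\
+&+&-&-&x&\y\\ \hline
\y&-&+&x&+&-\\
x&-&\y&+&-&+\\
x&x&+&-&\y&\y\\
\y&\y&-&+&x&x
\end{sq}&
T_8&=\begin{sq}
-&+&x&\y&x&\y\\
+&+&-&-&x&\y\\ \hline
x&-&\y&+&-&+\\
\y&-&+&x&+&-\\
x&\y&-&+&\y&x\\
\y&x&+&-&\y&x
\end{sq}&
Z&=\begin{sq}
+&-&+&+&-&-\\
-&+&-&-&+&+\\ \hline
+&-&-&-&+&+\\
+&-&-&-&+&+\\
-&+&+&+&-&-\\
-&+&+&+&-&-
\end{sq}
\end{align*}}%
Every line sums to zero. Write $T_s=A_s+xB_s$. Applying the permutation
$\sigma=(3\,4)(5\,6)$ to both rows and columns fixes $Z$ and each $A_s$, and
negates each $B_s$. Thus $\ip{A_s}{B_t}=\ip Z{B_t}=0$, and it suffices to show
that
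\begin{equation}\label{e:goal}
\ip{A_s}{A_t}=\ip{B_s}{B_t}=18\delta_{st}\qquad\text{and}\qquad\ip Z{A_s}=0.
\end{equation}
Indeed, \eqref{e:goal} gives $\ip{A_s+xB_s}{A_t+yB_t}=18(1+xy)\delta_{st}$ and
$\ip Z{A_s+xB_s}=0$.

Call the top left $2\times2$ block the \emph{corner}, the bottom right $4\times4$
block the \emph{core}, and the other $16$ cells the \emph{border}. Outside the
corner, $\sigma$ pairs up the cells, so we need only record one cell from each
pair. Row $s$ of $P$ below lists the entries of $B_s$ in the border cells
$(1,3)$, $(1,5)$, $(2,3)$, $(2,5)$, $(3,1)$, $(3,2)$, $(5,1)$, $(5,2)$.
Row $s$ of $Q$ lists the core entries of $B_s$ in rows $3$ and $5$, and row $s$
of $M$ does the same for $A_s$.
{\small
\[
P=\begin{coef}
+&-&-&0&0&-&-&-\\
+&+&+&0&0&-&-&+\\
0&+&-&+&-&+&-&0\\
0&+&-&-&-&-&+&0\\
+&0&+&-&-&+&0&-\\
+&0&-&-&+&+&0&+\\
+&-&0&+&-&0&+&+\\
+&+&0&+&+&0&+&-
\end{coef}\quad
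Q=\begin{coef}
0&0&+&0&+&+&0&0\\
0&0&0&+&-&+&0&0\\
0&0&-&+&+&0&0&0\\
0&0&+&+&0&-&0&0\\
-&+&0&0&0&0&+&0\\
-&-&0&0&0&0&0&-\\
0&+&0&0&0&0&-&-\\
-&0&0&0&0&0&-&+
\end{coef}\quad
M=\begin{coef}
+&-&0&+&0&0&-&+\\
-&+&+&0&0&0&+&-\\
+&-&0&0&0&+&+&-\\
-&+&0&0&+&0&-&+\\
0&0&+&-&-&+&0&+\\
0&0&-&+&+&-&+&0\\
+&0&+&-&+&-&0&0\\
0&+&-&+&-&+&0&0
\end{coef}
\]}%
Let $N$ be the $8\times8$ block diagonal matrix with four $2\times2$ blocks of
ones. Direct multiplication gives
\[
PP^T=6I,\qquad QQ^T=3I,\qquad MM^T=9I-4N.
\]
The $B_s$ vanish on the corner, so their Gram matrix is $2(6I+3I)=18I$.

Outside the core, the $A_s$ agree in the pairs $\{A_1,A_2\},\dots,\{A_7,A_8\}$.
Each has a single $-1$ in the corner and four nonzero entries in the border, and
different pairs use different cells for these. So the corner and the border each
contribute $4N$ to the Gram matrix of the $A_s$, which is therefore
$8N+2(9I-4N)=18I$. Lastly, the corner, border and core contribute $2,-4,2$
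respectively to $\ip Z{A_s}$ when $s\le4$, and $-2,4,-2$ when $s\ge5$. This
proves~\eqref{e:goal}.
\end{proof}

\section{Embedding}\label{s:embed}

As in~\cite[\S6]{BCMW}, we surround small squares with signed copies of the block
$K$ below. When $n=10$ there is only room for $16$ squares of this kind. Using a
different block for the last square lets us reach every order from order $6$ in
one step. Put
\[
K=\begin{bmatrix}+&-\\-&+\end{bmatrix}\qquad\text{and}\qquad
R=\begin{bmatrix}+&+\\-&-\end{bmatrix}.
\]

\begin{theorem}\label{t:17}
There is a $17$-{\rm MOFS}$(2m)$ for every odd $m\ge3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:six} we may assume that $m\ge5$. Cut a $2m\times2m$ array into
$2\times2$ blocks, indexed by $(a,b)$ with $1\le a,b\le m$. Call a block
\emph{outer} if $\max(a,b)>3$. The number of outer blocks is $m^2-9$. This is a
multiple of $8$ and is at least $16$, so it is a sum of terms equal to $16$ or
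$24$. There are Hadamard matrices of order $16$ (a Kronecker power of one of
order $2$) and of order $24$ (Paley~\cite{Pa}). Placing the first $16$ rows of
such matrices side by side, we obtain pairwise orthogonal $\pm1$ vectors
$w_1,\dots,w_{16}$ whose coordinates are indexed by the outer blocks.

For $1\le t\le17$, let $F_t$ have the $t$-th square of Lemma~\ref{l:six} as its
top left $6\times6$ subarray. Fill the outer block $(a,b)$ of $F_t$ with
\[
\begin{cases}
w_t(a,b)\,K&\text{if }t\le16,\\
(-1)^bR&\text{if $t=17$ and $b>3$},\\
(-1)^aR^T&\text{if $t=17$ and $b\le3<a$}.
\end{cases}
\]
The lines of $K$ and the columns of $R$ sum to zero. The row sums of the blocks
$(-1)^bR$ cancel along each row, since $m-3$ is even, and the transposed argument
handles the blocks $(-1)^aR^T$. So each $F_t$ is a frequency square.

For $s<t$, the $6\times6$ subarray contributes zero to $\ip{F_s}{F_t}$. The outer
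blocks contribute $4\,w_s\cdot w_t=0$ if $t\le16$. They also contribute zero if
$t=17$, because $\ip KR=\ip K{R^T}=0$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Many complete sets}\label{s:many}

The next result is proved in~\cite[\S4]{BCMW}, with $n^2/4$ in place of $n^2$,
by switching trades in Federer's complete set. We instead allow the second factor
in Federer's construction to vary. The same device is familiar from generalised
Kronecker products of Hadamard matrices; see, for example, Di\c{t}\u{a}~\cite{Di}.

\begin{theorem}\label{t:many}
If $n$ is the order of a Hadamard matrix, then the complete {\rm MOFS}$(n)$ fall
into at least $2^{n^2-O(n\log n)}$ isomorphism classes.
\end{theorem}

\begin{proof}
Call a $\pm1$ row vector of length $n$ \emph{balanced} if its entries sum to zero.
A \emph{frame} is a set $\{\pm g_1,\dots,\pm g_{n-1}\}$ in which the $g_j$ are
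balanced and pairwise orthogonal. Negate columns of the Hadamard matrix so that
one row is all ones. The other rows give a frame $\{\pm h_1,\dots,\pm h_{n-1}\}$.
By permuting coordinates we see that every balanced vector lies in some frame.
Hence the number $f$ of frames satisfies
$f\ge\binom n{n/2}/(2n-2)\ge2^n/(2n^2)$.

Choose any frames $S_1,\dots,S_{n-1}$, and form the matrices $h_i^Tg$ for
$1\le i\le n-1$ and $g\in S_i$. These are frequency squares, and
$\ip{h_i^Tg}{h_j^Tg'}=(h_i\cdot h_j)(g\cdot g')$. So they make up a complete set
together with the complements of its members. We can recover $S_i$ as the set of
rows of those squares whose columns are $\pm h_i^T$. Thus we obtain $f^{n-1}$
complete sets that remain distinct when each square is identified with its
complement. An isomorphism class contains at most $2(n!)^2$ of them, so there are
at least $f^{n-1}/(2(n!)^2)\ge2^{n^2-O(n\log n)}$ classes.
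\end{proof}

\section{Concluding remarks}\label{s:conc}

Britz et al.\ asked whether their exponent $n^2/4$ has the correct order. A better
estimate of $f$ shows that it does not. Two distinct columns of a Hadamard matrix
agree in exactly half of the rows. If $r=\lceil2\log_2n\rceil$ rows are chosen
independently at random, then the expected number of pairs of columns that agree
in all of them is $\binom n22^{-r}<1$. So some $r$ or fewer of the $h_i$
distinguish all the coordinates, and a permutation of the coordinates is
determined by its effect on these vectors. It follows that at most $(2n)^r$
permutations fix the frame $\{\pm h_1,\dots,\pm h_{n-1}\}$, and hence
$f\ge n!/(2n)^r$. The proof of Theorem~\ref{t:many} now gives at least
$2^{n^2\log_2n-O(n^2)}$ isomorphism classes.

The proof of Theorem~\ref{t:bound} also explains the computer observation
in~\cite{BCMW} that every $17$-MOFS$(6)$ satisfies a relation. If $k=(n-2)^2+1$,
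then the squares are linearly dependent in $U^\perp/U$. The coefficients of a
dependency form a null vector of $J-I$, so they are all equal. Thus the
$\Z_2$-sum of all $k$ squares has the form $[a_i+b_j]$.

Theorem~\ref{t:bound} is sharp for $n=2$ and $n=6$. We do not know whether it is
sharp for any larger order; the first case asks for a $65$-MOFS$(10)$.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Be} E.\,R.~Berlekamp, On subsets with intersections of even cardinality,
\emph{Canad. Math. Bull.} {\bf12} (1969), 471--474.

\bibitem{BW} C.~Bodkin and I.\,M.~Wanless, Mutually orthogonal binary frequency
squares of mixed type, arXiv:2212.01746.

\bibitem{BCMW} T.~Britz, N.\,J.~Cavenagh, A.~Mammoliti and I.\,M.~Wanless,
Mutually orthogonal binary frequency squares, \emph{Electron. J. Combin.}
{\bf27}(3) (2020), P3.7; arXiv:1912.08972.

\bibitem{Di} P.~Di\c{t}\u{a}, Some results on the parametrization of complex
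Hadamard matrices, \emph{J. Phys. A} {\bf37} (2004), 5355--5374.

\bibitem{Do} S.\,T.~Dougherty, A coding-theoretic solution to the 36 officer
problem, \emph{Des. Codes Cryptogr.} {\bf4} (1994), 123--128.

\bibitem{Fe} W.\,T.~Federer, On the existence and construction of a complete set
of orthogonal $F(4t;2t,2t)$-squares design, \emph{Ann. Statist.} {\bf5} (1977),
561--564.

\bibitem{HRS} A.~Hedayat, D.~Raghavarao and E.~Seiden, Further contributions to
the theory of $F$-squares design, \emph{Ann. Statist.} {\bf3} (1975), 712--716.

\bibitem{JP} J.~Jedwab and T.~Popatia, A new representation of mutually
orthogonal frequency squares, arXiv:2003.03920.

\bibitem{JMM} D.~Jungnickel, V.\,C.~Mavron and T.\,P.~McDonough, The geometry of
frequency squares, \emph{J. Combin. Theory Ser. A} {\bf96} (2001), 376--387.

\bibitem{Pa} R.\,E.\,A.\,C.~Paley, On orthogonal matrices, \emph{J. Math. and
Phys.} {\bf12} (1933), 311--320.

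\bibitem{RC} F.~Rahim and N.\,J.~Cavenagh, Mutually orthogonal frequency
rectangles, arXiv:2212.10706.

\bibitem{St} D.\,R.~Stinson, A short proof of the nonexistence of a pair of
orthogonal Latin squares of order six, \emph{J. Combin. Theory Ser. A} {\bf36}
(1984), 373--376.

\end{thebibliography}

\end{document}
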